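\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\newtheorem{note}[thm]{Note}
\newtheorem{question}[thm]{Question}

\newcommand{\seq}[1]{\langle #1\rangle}
\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\p}{\mathcal{P}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\AC}{\mathsf{AC}}

\title{Geology of pseudo-grounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
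A pseudo-ground is an inner model of $\ZFC$ with the cover and approximation
properties. The grounds of the universe are downward directed, and their
intersection satisfies $\ZFC$. We prove that neither theorem extends to
pseudo-grounds. There can be exactly two minimal pseudo-grounds.
The intersection of all pseudo-grounds can be any symmetric extension of $L$,
and it can also fail to satisfy $\ZF$.
\end{abstract}

\maketitle

\section{Introduction}
An inner model $W$ of $\ZFC$ is a \emph{ground} if the universe $V$ is a
set-generic extension of $W$, and the \emph{mantle} is the intersection of all
grounds. The set-theoretic geology of Fuchs--Hamkins--Reitz \cite{FHR} rests
on the theorem of Laver \cite{La} and Woodin that grounds are definable.
The proof uses only the cover and approximation properties of
Hamkins \cite{H}. An inner model of $\ZFC$ with these properties is a
\emph{pseudo-ground} (see Section 2). Pseudo-grounds are uniformly definable,
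and they include the ground models of many class forcings. So they give a
first order setting for geology beyond set forcing, as proposed in \cite{FHR}.
We call their intersection the \emph{pseudo-mantle}.

The two main problems about grounds were whether they are downward directed,
and whether the mantle satisfies $\ZFC$. Usuba \cite{U1} solved both
positively. In particular there is at most one minimal ground, which answered
a question of Reitz \cite{R}. Usuba's proof uses Bukovsk\'y's characterization
of set-generic extensions \cite{B}, and does not apply to pseudo-grounds.
As far as we know, the corresponding problems have remained open:
Do any two pseudo-grounds contain a common pseudo-ground?
Is the pseudo-mantle a model of $\ZFC$, or at least of $\ZF$?

We answer them negatively, without large cardinals.

\begin{thm}\label{main1}
If $\ZFC$ is consistent, then so is $\ZFC$ together with the existence of
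pseudo-grounds $W_0$ and $W_1$ such that:
\begin{enumerate}
\item Both have the $\om_1$-cover and the $\om_1$-approximation properties.
\item Neither contains the other.
\item Every pseudo-ground contains $W_0$ or $W_1$.
\end{enumerate}
In particular no pseudo-ground is contained in $W_0\cap W_1$.
\end{thm}

In the next theorem $L$ stands for a countable transitive model of
$\ZFC+V=L$.

\begin{thm}\label{main2}
Every symmetric extension of $L$ is the pseudo-mantle of some model of $\ZFC$.
There is also a model of $\ZFC$ extending $L$ whose pseudo-mantle does not
satisfy the power set axiom.
\end{thm}

The idea comes from Usuba's geology of symmetric grounds \cite{U3}.
There a choiceless model $N$ is studied through its generic extensions.
If $N[H_0]$ and $N[H_1]$ are mutually generic and satisfy $\AC$, the Axiom of
Choice, then their intersection is $N$. Directedness of grounds, applied in
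$N[H_0][H_1]$, then produces a symmetric ground of $N$ satisfying $\AC$
\cite[Proposition 5.4]{U3}. We run this argument backwards. We take a
choiceless model containing non-well-orderable families of sets that no
pseudo-ground can omit, and well-order these families in two mutually generic
ways. The work lies in giving both extensions the approximation property, and
in showing that there is no third way to well-order the families.
Both points follow from one more intersection of mutually generic extensions
(Lemma \ref{key}).

Several ingredients have precedents. Our ``rules'' are a simple form of term
forcing, and splitting them corresponds to the mixing of names in the
approximation arguments of Hamkins \cite{H} and Mitchell \cite{M}.
Intersecting the tails of a class product is a method of \cite{R} and
\cite{FHR}. Failures of $\AC$ are known for intersections of
\emph{restricted} families of grounds; see the discussion of $\sigma$-closed
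grounds in \cite{FHR}, and Lietz \cite{Li} for the $\ka$-mantle.
In those examples the grounds still have a common ground, and hence a common
pseudo-ground.

\section{Preliminaries}
\textbf{A model means a model of $\ZFC$, unless we call it a model of $\ZF$.}
We force over a countable transitive model of $\ZFC+V=L$, denoted by $L$.
The arguments translate into relative consistency proofs as usual.
All models are transitive and have the same ordinals.
For a model $M$ and a set $Z$, let $M(Z)$ be the least model of $\ZF$ which
includes $M$ and has $Z$ as an element.

\begin{define}[\cite{H}, \cite{FHR}]
Let $W\subseteq V$ be models, and $\delta$ a regular uncountable cardinal
of $V$.
\begin{enumerate}
\item $W$ has the \emph{$\delta$-cover property} for $V$ if every $X\in V$
with $X\subseteq W$ and $|X|^V<\delta$ is included in some $c\in W$ with
$|c|^W<\delta$.
\item $W$ has the \emph{$\delta$-approximation property} for $V$ if $X\in W$
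whenever $X\in V$, $X\subseteq W$, and $X\cap c\in W$ for all $c\in W$ with
$|c|^W<\delta$.
\end{enumerate}
An inner model $W$ of $V$ is a \emph{pseudo-ground} of $V$ if it has both
properties for some $\delta$ with $(\delta^+)^W=(\delta^+)^V$.
\end{define}

Since $W$ satisfies $\AC$, it suffices to check (1) and (2) for sets of
ordinals. The pseudo-grounds of $V$ are uniformly definable in $V$ with
parameters \cite{FHR}, so the pseudo-mantle is a definable class.

\begin{note}
Our results do not depend on the clause about $\delta^+$. The pseudo-grounds
we construct satisfy it, and our lower bound for arbitrary pseudo-grounds uses
only the approximation property. In \cite{U3} the word pseudo-ground is also
used for certain models of $\ZF$. Here it has its original meaning.
\end{note}

The following variant of approximation is convenient over $L$.

\begin{define}
A set $X$ of ordinals is \emph{$\rho$-approximated by $W$} if $X\cap c\in W$
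for every set of ordinals $c\in L$ with $|c|^L<\rho$.
\end{define}

\begin{note}\label{Lcover}
Suppose $L$ has the $\rho$-cover property for $V$, and $W\subseteq V$ is a
model. Then $W$ has the $\rho$-cover property for $V$. Moreover $W$ has the
$\rho$-approximation property for $V$ if and only if it contains every set of
ordinals of $V$ which is $\rho$-approximated by $W$. Indeed, each set of
ordinals $c\in W$ of size $<\rho$ is included in such a set $c'\in L$, and
$X\cap c=(X\cap c')\cap c$.
\end{note}

We collect the known results which we need.

\begin{thm}[\cite{H}]\label{small}
If $\rho$ is a regular uncountable cardinal of a model $B$, and $B[h]$ is a
generic extension by a poset of size $<\rho$, then $B$ has the
$\rho$-approximation property for $B[h]$.
\end{thm}

\begin{thm}[see {\cite[Chapters 15 and 16]{J}}]\label{inter}
Let $L[h]$ be a generic extension by a poset of size at most $\chi$, where
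$\chi$ is an infinite cardinal of $L$. If $M\subseteq L[h]$ is a model, then
$M=L[u]$ for a set $u$ of ordinals, and $L[h]$ is a generic extension of $M$
by a poset of size at most $(\chi^+)^L$.
\end{thm}

The bound is the size of the Boolean completion. A poset is
\emph{$\ka$-closed} if descending sequences of length $<\ka$ have lower bounds.

\begin{lemma}[Easton]\label{easton}
In $L$, let $\rho\le\ka$ be regular uncountable cardinals, $\bbR$ a poset of
size $<\rho$, and $\bbE$ a $\ka$-closed poset. Let $h\times G$ be
$(L,\bbR\times\bbE)$-generic.
\begin{enumerate}
\item For every model $M\subseteq L[h]$, the models $M$ and $M[G]$ have the
same sequences of ordinals of length $<\ka$.
\item $\rho$ is regular in $L[h][G]$, and $L$ has the $\rho$-cover property
for $L[h][G]$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Easton's lemma \cite[Chapter 15]{J}, in $L[h]$ the intersection of fewer
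than $\ka$ dense open subsets of $\bbE$ is dense. This statement passes down
to $M$, which gives (1). Item (2) follows from (1) and the $\rho$-chain
condition of $\bbR$.
\end{proof}

The next two theorems concern models of $\ZF$.

\begin{thm}[Solovay, see {\cite[Section 2]{U2}}]\label{solovay}
Let $N$ be a model of $\ZF$, and $\bbP,\bbQ\in N$ posets. If $H\times H'$ is
$(N,\bbP\times\bbQ)$-generic, then $N[H]\cap N[H']=N$.
\end{thm}

\begin{thm}[\cite{G}, {\cite[Proposition 4.4]{U3}}]\label{symm}
If $N$ is a symmetric extension of $L$, then some poset in $N$ forces that the
universe is a set-generic extension of $L$.
\end{thm}

\section{Families of fresh sets}
In this section we introduce the forcing. From now on, cardinal successors
are computed in $L$.

Fix a set-generic extension $K=L[g]$, and models $K_0,K_1\subseteq K$ neither
of which contains the other. By Theorem \ref{inter} we can fix an infinite
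cardinal $\theta$ of $L$ such that:
\begin{itemize}
\item $g$ is generic for a poset whose underlying set is included in $\theta$.
\item $K_i=L[a_i]$ for some $a_i\subseteq\theta$.
\item $K$ is a generic extension of each $K_i$ by a poset of size at most
$\theta$.
\end{itemize}
Let
\[
I=\{\nu^{+4}\mid \nu>\theta\text{ is a limit cardinal of }L\}.
\]

A class $O$ of sets of ordinals is \emph{clopen over $\mu$} if there is a
finite $e\subseteq\mu$ such that the truth of $b\in O$ depends only on
$b\cap e$. A \emph{$\ka$-rule} is a map $f$ on sets of ordinals for which
there is a finite $e\subseteq\ka$ such that $f(b)$ depends only on $b\cap e$.
We identify a rule with its restriction to $[\ka]^{<\om}$, and do the same for
its restrictions to classes which are clopen over $\ka$. So a rule is a set,
and it can be applied to sets of ordinals in any outer model.
For a non-empty $O$ which is clopen over $\ka$, let $R_\ka(O)$ be the set of
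restrictions to $O$ of $\ka$-rules with values in $\ka$. This set belongs to
$L$ and has size $\ka$.

We define the following posets in $L$, ordered by reverse inclusion.
For $\ka\in I$:
\begin{itemize}
\item $\bbP_\ka$ consists of the partial functions from $\ka\times\ka$ to $2$
of size $<\ka$.
\item $\bbT_\ka(O)$ consists of the partial functions from $\ka$ to $R_\ka(O)$
of size $<\ka$.
\end{itemize}
We omit $O$ when it is the class of all sets of ordinals.
Below, $D$ denotes a subset of $I$ which belongs to $L$.
Let $\bbP_D$ and $\bbT_D(O)$ be the full support products over $\ka\in D$,
where $O$ is clopen over $\min D$. Put $\bbE_D=\bbP_D\times\bbT_D$.
Let $\bbE$ be the corresponding class product over $I$, with arbitrary sets
as supports.

Let $G$ be $(K,\bbE)$-generic. Write $G_D$ for its restriction to $\bbE_D$,
and $G\res\la$ for $G_{I\cap\la}$. For $\ka=\nu^{+4}\in I$, the forcing $\bbE$
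is the product of $\bbE_{I\cap\ka}$, which has size at most $\nu^+$, and a
$\ka$-closed class forcing. So, as for Easton products, $K[G]$ satisfies
$\ZFC$ in the language with a predicate for $G$, and
$K[G]=\bigcup_\la K[G\res\la]$ (see \cite[Chapter 15]{J}).

\begin{lemma}\label{sizes}
Let $\ka=\nu^{+4}\in I$ and $\rho=\nu^{+3}$.
\begin{enumerate}
\item $\theta^+,\theta^{++},\rho,\ka,\ka^+$ and $\ka^{++}$ are regular in
$K[G]$, and $L$ has the $\theta^+$-cover and the $\rho$-cover properties for
$K[G]$.
\item Every bounded subset of $\ka$ in $K[G]$ belongs to $K[G\res\ka]$.
\item In $K[G]$ there are $\rho$ bounded subsets of $\rho$, and $\ka^+$
subsets of $\ka$.
\end{enumerate}
\end{lemma}
\begin{proof}
The models $K$, $K[G\res\ka]$ and $K[G\res(\ka+1)]$ are extensions of $L$ by
posets of size at most $\theta$, $\nu^+$ and $\ka$ respectively.
The remaining factors are respectively $\theta^{+3}$-closed, $\ka$-closed and
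$\ka^{+3}$-closed. Apply Lemma \ref{easton}, and count nice names for (3).
\end{proof}

For $\ka\in I$, the filter $G$ gives a sequence
$x_\ka=\seq{x_\ka(\eta)\mid\eta<\ka}$ of distinct subsets of $\ka$, and a
function $t_\ka:\ka\to R_\ka$. Each $x_\ka(\eta)$ is \emph{fresh} over $L$:
it is not in $L$, but all its proper initial segments are. Put
\[
A_\ka=\{x_\ka(\eta)\mid\eta<\ka\},\qquad
z_\ka(\xi)=x_\ka\circ t_\ka(\xi)\quad(\xi<\ka).
\]
Thus $z_\ka(\xi)$ is a $\ka$-rule with values in $A_\ka$. For a set $b$ of
ordinals, we code the sequence $\seq{z_\ka(\xi)(b)\mid\xi<\ka}$ by the set
\[
y_\ka[b]=\{\ka\cdot(1+\xi)+\zeta\mid \xi<\ka,\ \zeta\in z_\ka(\xi)(b)\}
\subseteq[\ka,\ka^+).
\]
Write $x_D=\seq{x_\ka\mid\ka\in D}$ and
$z_D^O=\seq{z_\ka(\xi)\res O\mid\ka\in D,\ \xi<\ka}$.

Our choiceless models will be generated by the following sets.

\begin{define}
A \emph{chart} on $D$ is a sequence $\seq{x_\ka\circ e_\ka\mid\ka\in D}$,
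where $\seq{e_\ka\mid\ka\in D}\in L$ and $e_\ka\in{}^{<\ka}\ka$ for each
$\ka\in D$. Let $S_D$ be the set of all charts on $D$.
\end{define}

\begin{lemma}\label{nochoice}
Let $M=L[u]$ for a set $u$ of ordinals, and suppose $x_\ka$ is
$(M,\bbP_\ka)$-generic. There is no set of ordinals $X\in M(S_{\{\ka\}})$ with
$A_\ka\subseteq L[X]$.
\end{lemma}
\begin{proof}
This is the usual argument for Cohen's model. Write $S=S_{\{\ka\}}$.
Every element of the transitive closure of $S$ is computed from an element of
$L$ and some $x_\ka\res\gamma$, $\gamma<\ka$. So, given a set of ordinals
$X\in M(S)$, there are $\gamma<\ka$ and a formula $\varphi$ which defines $X$
in $M[x_\ka]$ from $u$, $S$, $x_\ka\res\gamma$ and ordinals.

A permutation $\sigma\in L$ of $\ka$ acts on $\bbP_\ka$ by moving the first
coordinate. If $\sigma$ fixes $\gamma$ pointwise, then it changes none of
these parameters. Suppose $p$ forces $\varphi(\alpha)$, and
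$p'\le p\res(\gamma\times\ka)$. Conditions have size $<\ka$, so for some such
$\sigma$ the conditions $\sigma p$ and $p'$ are compatible. Hence
$p\res(\gamma\times\ka)$ forces $\varphi(\alpha)$. It follows that
$X\in M[x_\ka\res\gamma]$, and this model does not contain $x_\ka(\gamma)$.
\end{proof}

\begin{lemma}\label{decode}
Let $\seq{b_\ka\mid\ka\in D}\in K[G]$ be any sequence of sets of ordinals, and
$Y=\bigcup_{\ka\in D}y_\ka[b_\ka]$. Then $S_D\in L[Y]$.
\end{lemma}
\begin{proof}
Let $\Pi=L\cap\prod_{\ka\in D}\ka$. Call $s=\seq{s_\ka\mid\ka\in D}$ a
\emph{block} if there are $\gamma,\ell\in\Pi$ such that
\[
s_\ka=\seq{z_\ka(\gamma_\ka+\xi)(b_\ka)\mid\xi<\ell_\ka}
\quad\text{for all }\ka\in D.
\]
The set of all blocks belongs to $L[Y]$. So it is enough to show that $s$ is a
chart if and only if it is a block and
\[
\seq{s_\ka(\xi)\cap\eta_\ka\mid\ka\in D,\ \xi\in\operatorname{dom}s_\ka}\in L
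\quad\text{for every }\eta\in\Pi.\tag{$*$}
\]
The density arguments below use that the product has full support.

Let $s$ be the chart given by $\seq{e_\ka\mid\ka\in D}$. By density there is
$\gamma\in\Pi$ such that $t_\ka(\gamma_\ka+\xi)$ is the constant rule with
value $e_\ka(\xi)$, for all $\ka\in D$ and $\xi\in\operatorname{dom}e_\ka$.
So $s$ is a block. For each $\eta\in\Pi$, a single condition of $G$ determines
the sequence in $(*)$.

Conversely, let $s$ be a block satisfying $(*)$, and write
$s_\ka=x_\ka\circ e_\ka$. A single condition of $G$ determines all the rules
$t_\ka(\gamma_\ka+\xi)$ used in $s$, and each of them has finitely many values.
So there is $\beta\in\Pi$ with $\operatorname{ran}e_\ka\subseteq\beta_\ka$ for
all $\ka\in D$. By density there is $\eta\in\Pi$ such that
$\seq{x_\ka(\zeta)\cap\eta_\ka\mid\ka\in D,\ \zeta<\beta_\ka}$ belongs to $L$
and, for each $\ka$, its entries are pairwise distinct. Comparing it with the
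sequence in $(*)$, we get $\seq{e_\ka\mid\ka\in D}\in L$.
\end{proof}

For $q\in\bbT_D(O)$, let $x_D*q$ be the result of replacing each rule
$q_\ka(\xi)$ by $x_\ka\circ q_\ka(\xi)$. Let
\[
\bbQ_D(O)=\{x_D*q\mid q\in\bbT_D(O)\},
\]
ordered by coordinatewise reverse inclusion.

\begin{lemma}\label{split}
\begin{enumerate}
\item $\bbQ_D(O)\in L(S_D)$.
\item Suppose $G_D$ is generic over a model $M$. Let $O_1,\dots,O_m$ be
non-empty, clopen over $\min D$, and form a partition of the sets of ordinals.
Then $z_D^{O_1}\times\dots\times z_D^{O_m}$ is generic over $M[x_D]$ for
$\prod_k\bbQ_D(O_k)$.
\end{enumerate}
\end{lemma}
Here $z_D^O$ is identified with the filter of all conditions contained in it.
\begin{proof}
(1). For a chart $s$, define $s*q$ in the same way, provided that every rule
in $q_\ka$ takes its values in $\operatorname{dom}s_\ka$. Then $\bbQ_D(O)$ is
the set of all such $s*q$. Indeed, if $s_\ka=x_\ka\circ e_\ka$ then
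$s*q=x_D*q'$, where $q'_\ka(\xi)=e_\ka\circ q_\ka(\xi)$. Conversely
$x_D*q=s*q$ for a suitable chart $s=\seq{x_\ka\res\beta_\ka\mid\ka\in D}$.

(2). Rules on the pieces $O_k$ can be glued, so restriction is a bijection
from $R_\ka$ onto $\prod_kR_\ka(O_k)$. Hence it induces an isomorphism from
$\bbT_D$ onto the set of tuples in $\prod_k\bbT_D(O_k)$ whose components have
the same domain at every $\ka$. This set is dense. Finally each $x_\ka$ is
injective, so $q\mapsto x_D*q$ is an isomorphism from $\bbT_D(O_k)$ onto
$\bbQ_D(O_k)$ in $M[x_D]$.
\end{proof}

\section{Pseudo-grounds of the extension}
We now define the final model, and locate its pseudo-grounds.
There are two versions, which we treat together.

\begin{define}
For $a\subseteq\theta$, define a class of ordinals by recursion on $\ka\in I$:
\[
Y[a]=a\cup\bigcup_{\ka\in I}y_\ka[b_\ka].
\]
In the \emph{plain construction} $b_\ka=a$, and in the \emph{cumulative
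construction} $b_\ka=Y[a]\cap\ka$. We call $b_\ka$ the \emph{input} of $Y[a]$
at $\ka$. Put
\[
Y_i=Y[a_i],\qquad W_i=L[Y_i],\qquad V=L[g,Y_0,Y_1].
\]
\end{define}

These are inner models of $K[G]$ satisfying $\ZFC$, and $W_i$ is an inner
model of $V$. We have $W_i=\bigcup_\la L[Y_i\cap\la]$ and
$V=\bigcup_\la K[Y_0\cap\la,Y_1\cap\la]$. Since
$Y_i\cap\la\in K_i[G\res\la]$, Lemma \ref{easton} gives the following.

\begin{note}\label{low}
Every bounded subset of $\theta^+$ in $W_i$ belongs to $K_i$.
In particular $a_i\in W_i$ and $a_{1-i}\notin W_i$.
\end{note}

Consider the following two choices of a set $D$, an ordinal $\mu$, and an
operation $F$ on subsets of $\mu$:
\begin{enumerate}
\item[(a)] $D=\{\ka\}$, $\mu=\ka$, and $F(b)=y_\ka[b]$, where $\ka\in I$.
\item[(b)] $D=I\cap\la$, $\mu=\theta$, and $F(b)=Y[b]\cap\la$, where
$\la>\min I$ is a limit cardinal of $L$.
\end{enumerate}
In both cases $F$ has an absolute definition from $G_D$, which makes sense for
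sets $b\subseteq\mu$ in any outer model. It is \emph{local} in the following
sense:
\[
\text{If $O$ is clopen over $\mu$ and $b\in O$, then }F(b)\in L(\seq{b,z_D^O}).
\]
This is clear in case (a). In case (b), every input $b_\ka$ of $Y[b]$
satisfies $b_\ka\cap\theta=b$. So $b_\ka\in O$, and the recursion only
consults $z_D^O$.

The next lemma is the main point of the paper. It says that a set whose small
pieces lie in $M'$ can make no use of $F(b)$, unless $b$ itself lies in $M'$.

\begin{lemma}\label{key}
Let $D,\mu,F$ be as in \textup{(a)} or \textup{(b)}, and $\rho\le\min D$ a
regular uncountable cardinal of $L$. Let $M'\subseteq M$ be models such that:
\begin{enumerate}
\item $M$ is a generic extension both of $L$ and of $M'$ by posets of size
$<\rho$.
\item $G_D$ is generic over $M$.
\end{enumerate}
Let $b_0,b_1\in M$ be subsets of $\mu$, and $P^*=\{b_0,b_1\}\cap M'$.
If a set of ordinals $X\in M[F(b_0),F(b_1)]$ is $\rho$-approximated by $M'$,
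then $X$ belongs to
\[
N=M'(\seq{S_D,\{F(b)\mid b\in P^*\}}).
\]
\end{lemma}
\begin{proof}
Write $M'=L[u]$ and $M=M'[h]$, where $u$ is a set of ordinals and $h$ is
generic for a poset $\bbR\in M'$ on an ordinal $<\rho$. Let $B=M'[G_D]$.
By the product lemma, $h$ is $(B,\bbR)$-generic and $X\in M[G_D]=B[h]$.
By Lemma \ref{easton}, $L$ has the $\rho$-cover property for $B[h]$.
Since $X$ is $\rho$-approximated by $B$, Theorem \ref{small} and
Note \ref{Lcover} yield $X\in B$.

For each $i$, take an $\bbR$-name $\dot b_i\in M'$ for $b_i$, and let it be
the check name if $b_i\in M'$. There are an ordinal $\xi$ and a condition
$r\in h$ which forces over $B$ that $\dot b_0,\dot b_1\subseteq\mu$ and
\[
\text{$\check X$ is the $\xi$-th element of }
L[\check u,\dot h,F(\dot b_0),F(\dot b_1)]
\]
in the canonical well-ordering. We may also assume that, for each $i$ with
$b_i\notin M'$, the condition $r$ forces over $M'$ that $\dot b_i$ is not in
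the ground model.

Take a $(B[h],\bbR)$-generic $h'$ with $r\in h'$, and let $b_i'=\dot b_i^{h'}$.
Then
\[
X\in L[u,h,F(b_0),F(b_1)]\cap L[u,h',F(b'_0),F(b'_1)].\tag{$\dagger$}
\]
Put $P=\{b_i\mid b_i\notin M'\}$ and $P'=\{b'_i\mid b_i\notin M'\}$.
We have $P\subseteq M'[h]\setminus M'$ and $P'\subseteq M'[h']\setminus M'$.
By Theorem \ref{solovay}, the finite sets $P^*$, $P$, $P'$ are pairwise
disjoint. Hence there is a partition into non-empty classes $O^*,O,O'$, clopen
over $\mu$, with $P^*\subseteq O^*$, $P\subseteq O$ and $P'\subseteq O'$.

Now $G_D$ is generic over $M'[h][h']$. By Lemma \ref{split} (2),
\[
z_D^{O^*}\times(h\times z_D^{O})\times(h'\times z_D^{O'})
\]
is generic over $M'[x_D]$. By locality, $N\subseteq M'[x_D][z_D^{O^*}]$.
By Lemma \ref{split} (1), the posets $\bbR\times\bbQ_D(O)$ and
$\bbR\times\bbQ_D(O')$ belong to $N$. So $h\times z_D^O$ and
$h'\times z_D^{O'}$ are mutually generic over $N$.

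By locality again, $F(b_0)$ and $F(b_1)$ belong to $N[h\times z_D^O]$, and
$F(b_0')$ and $F(b_1')$ belong to $N[h'\times z_D^{O'}]$. Thus $X$ lies in
both extensions by $(\dagger)$, and $X\in N$ by Theorem \ref{solovay}.
\end{proof}

Case (b) of the lemma provides pseudo-grounds.

\begin{prop}\label{upper}
$W_0$ and $W_1$ have the $\theta^+$-cover and the $\theta^+$-approximation
properties for $V$. Hence they are pseudo-grounds of $V$.
\end{prop}
\begin{proof}
The cover property and the clause about $\theta^{++}$ follow from
Lemma \ref{sizes}. By symmetry it suffices to treat $W_0$.
Let $X\in V$ be a set of ordinals which is $\theta^+$-approximated by $W_0$.
If $c\in L$ has size at most $\theta$, then the increasing enumeration of $c$
turns $X\cap c$ into a bounded subset of $\theta^+$. So $X$ is
$\theta^+$-approximated by $K_0$, by Note \ref{low}.

Take a limit cardinal $\la>\min I$ of $L$ with
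$X\in K[Y_0\cap\la,Y_1\cap\la]$. Apply Lemma \ref{key} in case (b), with
$\rho=\theta^+$, $M=K$, $M'=K_0$ and $b_i=a_i$. Since $a_1\notin K_0$, we obtain
\[
X\in K_0(\seq{S_{I\cap\la},\{Y_0\cap\la\}}).
\]
This model is contained in $W_0$ by Lemma \ref{decode}.
\end{proof}

Case (a) gives a lower bound for all pseudo-grounds.

\begin{prop}\label{lower}
Let $U\subseteq V$ be a model with the $\delta$-approximation property for $V$.
Let $\ka\in I$ with $\ka\ge\delta$, and let $b_i$ be the input of $Y_i$ at
$\ka$. Then $b_0\in U$ or $b_1\in U$.
\end{prop}
\begin{proof}
Write $\ka=\nu^{+4}$, and put $\rho=\nu^{+3}$ and $M=K[G\res\ka]$.
Note that $b_0,b_1\in M$.

By Lemma \ref{sizes}, in $U$ there are fewer than $\rho^+$ bounded subsets of
$\rho$, and fewer than $\ka^{++}$ subsets of $\ka$. Since $U$ satisfies $\AC$
and contains $L$, there are sets $u\subseteq\rho$ and $X\subseteq\ka^+$ in $U$
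such that:
\begin{itemize}
\item Every bounded subset of $\rho$ in $U$ belongs to $L[u]$.
\item Every subset of $\ka$ in $U$ belongs to $L[X]$.
\end{itemize}
Let $M'=L[u]$. By Lemma \ref{sizes} (2) we have $M'\subseteq M\cap U$.
By Theorem \ref{inter}, $M$ is a generic extension of $M'$ by a poset of size
at most $\nu^{++}<\rho$. We verify three facts about $X$.

First, $A_\ka\subseteq L[X]$. If $c\in U$ has size $<\delta$, then $c\cap\ka$
is bounded in $\ka$. The proper initial segments of $x_\ka(\eta)$ are in $L$,
so $x_\ka(\eta)\cap c\in U$. The $\delta$-approximation property gives
$x_\ka(\eta)\in U$, and hence $x_\ka(\eta)\in L[X]$.

Second, $X$ is $\rho$-approximated by $M'$. For if $c\in L$ has size $<\rho$,
then its increasing enumeration turns $X\cap c$ into a bounded subset of
$\rho$ which belongs to $U$.

Third, $X$ belongs to $M_1=M[y_\ka[b_0],y_\ka[b_1]]$. Take $\la$ with
$X\in K[Y_0\cap\la,Y_1\cap\la]$. The sets $Y_i\cap\la$ can be computed from
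$Y_i\cap\ka^+\in M_1$ and $G_{I\cap(\ka,\la)}$, so
$X\in M_1[G_{I\cap(\ka,\la)}]$. The model $M_1$ is contained in
$K[G\res(\ka+1)]$, an extension of $L$ by a poset of size $\ka$, and
$\bbE_{I\cap(\ka,\la)}$ is $\ka^{++}$-closed in $L$. Since $X\subseteq\ka^+$,
Lemma \ref{easton} gives $X\in M_1$.

Now suppose that neither $b_0$ nor $b_1$ is in $U$. Then neither is in $M'$.
Lemma \ref{key} in case (a) shows that $X\in M'(S_{\{\ka\}})$.
Together with $A_\ka\subseteq L[X]$, this contradicts Lemma \ref{nochoice}.
\end{proof}

\section{The failure of downward directedness}

\begin{thm}\label{two}
In the cumulative construction, every pseudo-ground of $V$ contains $W_0$ or
$W_1$, and these are exactly the minimal pseudo-grounds of $V$.
No pseudo-ground of $V$ is contained in $W_0\cap W_1$.
\end{thm}
\begin{proof}
Let $U$ be a pseudo-ground. By Proposition \ref{lower}, for every sufficiently
large $\ka\in I$ we have $Y_0\cap\ka\in U$ or $Y_1\cap\ka\in U$.
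So there is $i$ such that $Y_i\cap\ka\in U$ for unboundedly many $\ka$, and
then $W_i\subseteq U$. By Proposition \ref{upper} and Note \ref{low}, $W_0$
and $W_1$ are pseudo-grounds and neither contains the other.
The remaining assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Let $a_0,a_1$ be mutually generic Cohen reals over $L$, and put
$K=L[a_0,a_1]$ and $K_i=L[a_i]$. Then we can take $\theta=\om$.
Apply Proposition \ref{upper} and Theorem \ref{two}.
\end{proof}

\begin{note}
The proof of Lemma \ref{key} works for any finite list of sets $b_i$.
So, starting with $n\ge2$ mutually generic Cohen reals, we obtain a model with
exactly $n$ minimal pseudo-grounds.
\end{note}

\section{Pseudo-mantles}
The plain construction allows us to discard initial segments of the classes
$Y_i$, and this determines the pseudo-mantle.

\begin{thm}\label{mantle}
In the plain construction, the pseudo-mantle of $V$ is $K_0\cap K_1$.
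\end{thm}
\begin{proof}
By Proposition \ref{lower}, every pseudo-ground contains $a_0$ or $a_1$, and
so includes $K_0\cap K_1$. It remains to show that each $K_i$ is an
intersection of pseudo-grounds.

For a limit cardinal $\nu>\theta$ of $L$, let
$W_i^\nu=L[a_i,Y_i\setminus\nu]$ and $\rho=\nu^{+3}$.
All inputs of $Y_i$ are equal to $a_i$, so
\[
K_i\subseteq W_i^\nu\subseteq\bigcup_\la K_i[G_{I\cap[\nu,\la)}].
\tag{$\ddagger$}
\]
Hence $G\res\nu$ is generic over $W_i^\nu$, for a poset of size at most
$\nu^+$, and
\[
W_i^\nu\subseteq W_i\subseteq W_i^\nu[G\res\nu]\subseteq K[G].
\]
Suppose a set of ordinals $X\in V$ is $\rho$-approximated by $W_i^\nu$.
Then $X\in W_i$ by Proposition \ref{upper}, and so $X\in W_i^\nu$ by
Theorem \ref{small}. In both steps we use Note \ref{Lcover} and
Lemma \ref{sizes} (1). That lemma also gives the $\rho$-cover property and
the clause about $\rho^+$. Thus $W_i^\nu$ is a pseudo-ground of $V$.

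By $(\ddagger)$ and Lemma \ref{easton}, every bounded subset of $\nu^{+3}$ in
$W_i^\nu$ belongs to $K_i$. Let $w\in\bigcap_\nu W_i^\nu$, and take $\nu$
larger than the size of the transitive closure of $w$ in $V$.
Then $w$ is coded in $W_i^\nu$ by a bounded subset of $\nu^{+3}$, so
$w\in K_i$. Therefore $K_i=\bigcap_\nu W_i^\nu$.
\end{proof}

Theorem \ref{main2} consists of the next two corollaries.

\begin{cor}
Every symmetric extension $N$ of $L$ is the pseudo-mantle of a model of $\ZFC$.
\end{cor}
\begin{proof}
By Theorem \ref{symm}, take a poset $\bbP\in N$ which forces that the universe
is a set-generic extension of $L$. Multiplying $\bbP$ by Cohen forcing, we may
assume that it adds a new set. Let $H_0\times H_1$ be
$(N,\bbP\times\bbP)$-generic, and put $K_i=N[H_i]$ and $K=N[H_0][H_1]$.
All three are set-generic extensions of $L$. By Theorem \ref{solovay} we have
$K_0\cap K_1=N$, and in particular neither $K_i$ contains the other.
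Apply Theorem \ref{mantle}.
\end{proof}

For instance, the pseudo-mantle can be Cohen's model with an infinite
Dedekind-finite set of reals. It can also be the Feferman--L\'evy model, in
which the reals are a countable union of countable sets.

\begin{cor}
There is a model of $\ZFC$ whose pseudo-mantle does not contain its own set of
reals. This pseudo-mantle is not a model of $\ZF$.
\end{cor}
\begin{proof}
We use a familiar type of bad intersection. Let $\seq{c_n\mid n<\om}$ and
$d\subseteq\om$ be generic over $L$ for a finite support product of Cohen
forcings, and let $K$ be the resulting extension. Put
\[
K_0=L[\seq{c_n\mid n<\om}],\qquad K_1=L[d][\seq{c_n\mid n\in d}].
\]
Then $d\notin K_0$. If $n\notin d$, then $c_n$ is Cohen generic over $K_1$.
So $c_n\in K_1$ if and only if $n\in d$, and neither $K_i$ contains the other.
By Theorem \ref{mantle}, $K_0\cap K_1$ is the pseudo-mantle of a model of
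$\ZFC$. If $Z=\p(\om)\cap K_0\cap K_1$ belonged to $K_0$, then so would
$d=\{n\mid c_n\in Z\}$, which is impossible.
\end{proof}

\section{Questions}
Our lower bound uses the fact that every inner model contains $L$, and the
models constructed here do not contain $0^\#$. So the effect of strong large
cardinals is left open.

\begin{question}
Suppose there is a proper class of supercompact cardinals.
Are the pseudo-grounds downward directed?
\end{question}

\begin{question}
Let $N$ be a countable transitive model of $\ZF$ over which $\AC$ is forceable.
Is $N$ the pseudo-mantle of a model of $\ZFC$?
\end{question}

The mantle is invariant under set forcing by \cite{FHR} and \cite{U1}.
The analogous statement for the pseudo-mantle needs only a weak form of
directedness.

\begin{question}
Do a ground and a pseudo-ground always contain a common pseudo-ground?
Is the pseudo-mantle invariant under set forcing?
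\end{question}

\end{document}
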